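\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vm}{\vspace{0.2cm}}
\newcommand{\vl}{\vspace{0.4cm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{p-Adic description of decay probabilities:\\
classification of the real counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\newpage

\begin{center}
Abstract
\end{center}

\vm

Pitk\"anen proposed a rule turning p-adic transition probabilities into real
ones. It depends on which final states are monitored, and he used this to
hide light exotic leptons from the $Z^0$ width. In this paper all real
probability rules are studied, for $n\ge3$ channels with amplitudes in the
unramified quadratic extension of a p-adic field with $q$ residue classes.
The rules that do not depend on the monitoring are classified, without any
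continuity or measurability assumption. If all integral unitary S-matrices
occur, the only such rule is the uniform distribution, with exactly three
exceptions: $(q,n)=(2,3),(2,4),(3,3)$. If only $S=1+i\sqrt p\,T$ occurs and
vanishing amplitudes get probability zero, each decay probability is a
function of the lowest digit of its own amplitude. The least possible
dependence on the monitoring is also found. For $p\ge5$ and general
S-matrices, any measurable rule giving probability zero to vanishing
amplitudes lets the probability of some event of rank $k$ vary by at least
$1-\frac1{k+1}-\frac1{n-k+1}$, and this bound is attained. For rules computed
from the p-adic probabilities the variation is a signal between separated
observers. The $Z^0$ loophole is shown to be compatible with exact p-adic
unitarity, but to produce such a signal between the two decay products.

\newpage
\tableofcontents
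\newpage

\section{Introduction}

A theory with p-adic amplitudes has p-adic transition probabilities, whereas
measured branching ratios are real. In \cite{P5} the two are related by
applying the canonical identification
\begin{equation}
I\Big(\sum_k x_kp^k\Big)=\sum_k x_kp^{-k}
\end{equation}
to the p-adic probability of each monitored class of final states and then
normalizing. Since $I$ is not additive, the result depends on the choice of
classes. The central claim of \cite{P5} is the resulting ``p-adic loophole'':
with tuned couplings the unmonitored exotic leptons contribute $0.00002$ to
the $Z^0$ width, in units in which their separate contributions add up to
$45.00002$.

This concerns one rule and one process. It leaves open which other rules
exist, whether the dependence on the monitoring can be avoided or made small,
and whether it is physically acceptable. The closest earlier work known to me
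is the following.\\
a) Probabilities with p-adic values were developed by Khrennikov \cite{Khr}.
Quantum theory over quadratic extensions of $\QQ_p$ was formulated by Gogioso
\cite{Gog} and by Aniello, Mancini and Parisi \cite{AMP}, with p-adic valued
probabilities. The rule of \cite{P5} was restated for direct sum
decompositions of the state space in \cite{Pqft}.\\
b) For complex amplitudes Gleason's theorem \cite{Gle} shows that
independence of the monitoring forces the Born rule. Matvejchuk \cite{Mat}
treated spaces with an indefinite metric. Neither result applies to p-adic
scalars. The link between independence of the monitoring and the absence of
signals is well known \cite{Sve,Bar,LS}.\\
c) Over finite fields, Schumacher and Westmoreland \cite{SW} found tables of
possible outcomes that no non-signalling probabilities reproduce. Chang et
al.\ \cite{CLMT} give equal probability to all nonzero amplitudes. For the
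unitary theory over $\FF_{p^2}$ \cite{HOST}, I recall that the absence of a
real Born rule and the exception $p=n=3$ appear in work of Gardiner and Tai
\cite{GT}, which I have not been able to consult. No novelty is therefore
claimed for the finite field step in Section 2.4.2, although it is proved
there. A finite field result concerns only rules that read the lowest digit
of each amplitude. It does not cover a rule such as $I$, which reads
infinitely many digits.

\vm

The first part of the paper classifies the rules that are independent of the
monitoring.\\
a) Every such rule is automatically locally constant (Section 2.2).\\
b) For the perturbative S-matrices of \cite{P5} nontrivial rules exist, and
all of them are listed (Theorem A).\\
c) For general S-matrices only the uniform distribution survives, apart from
three exceptional systems (Theorem B). Thus the dependence on the monitoring,
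a hypothesis in \cite{P5}, is forced on every other rule.

\vm

The second part determines the smallest possible size of this dependence
(Theorem C) and returns to the $Z^0$ decay. The approximate cancellation of
\cite{P5} is replaced by an exact one in an exactly unitary S-matrix, but the
physical conclusion is negative, since the cancellation transmits signals.
The other topics of \cite{P5}, such as $M_{89}$ hadrons, are not considered.

\section{Real counterparts of p-adic probabilities}

\subsection{Resolutions, rules and frame functions}

Let $F$ be a finite extension of $\QQ_p$, with ring of integers $\OO_F$,
prime element $\pi$ and residue field $\FF_q$. Let $K$ be its unramified
quadratic extension, with integers $\OO$, conjugation $z\mapsto\bar z$ and
norm $N(z)=z\bar z$. Throughout, $n\ge3$ is finite and
\begin{equation}
\begin{split}
&\langle x,y\rangle=\sum_{i=1}^n\bar x_iy_i,\qquad
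G=\{g\in M_n(\OO):g^\dagger g=1\},\\
&G_m=\{g\in G:g\equiv1 \bmod \pi^m\},\qquad m\ge1.
\end{split}
\end{equation}
For the Mersenne primes of \cite{P5} one has $F=\QQ_p(\sqrt p)$, $K=F(i)$,
$\pi=\sqrt p$ and $q=p$. The S-matrices $1+i\sqrt p\,T$ with $T$ integral
then form the group $G_1$. Half-integer powers of $p$ are allowed in (1).

The following standard facts are used.\\
(F1) $N$ maps $\OO^\times$ onto $\OO_F^\times$, and $1+\pi^m\OO$ onto
$1+\pi^m\OO_F$ \cite[Ch.~V]{Ser}.\\
(F2) A Hermitian $\OO$-lattice with unit determinant has an orthonormal basis
\cite{Jac}. By Gram--Schmidt and (F1), a list of vectors that is orthonormal
modulo $\pi^m$ can be made orthonormal without changing it modulo $\pi^m$,
and an initial part that is already orthonormal can be kept.\\
(F3) A nondegenerate Hermitian space over $\FF_{q^2}$ has an orthonormal
basis. Its unitary group is transitive on the nonzero vectors $v$ with a given
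value of $\langle v,v\rangle$ (Witt's theorem \cite{Tay}).\\
(F4) An analytic map of $F$-manifolds with surjective differential at a point
has a local analytic section through that point \cite{SerL}.\\
(F5) Every abelian group has a translation invariant mean defined on all
bounded real functions \cite{Gre}.

\vm

A {\it unit vector} is an $x\in\OO^n$ with $\langle x,x\rangle=1$. A
{\it line} is the span of a unit vector, and is denoted by any vector
spanning it. A {\it frame} is a set of $n$ orthogonal lines. A
{\it projection} is a matrix $P=P^\dagger=P^2\in M_n(\OO)$.

A {\it resolution} $M=\{P_1,\dots,P_r\}$ is a set of nonzero, mutually
orthogonal projections with sum $1$. It lists the monitored outcomes. An
{\it event} of $M$ is a sum of some of the $P_i$. In a scattering experiment
the resolution is obtained by grouping the lines
$S^\dagger e_1,\dots,S^\dagger e_n$. It is called {\it perturbative} if
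$S\in G_1$. For an initial unit vector $\psi$, the p-adic probability of $P$
is $\langle\psi,P\psi\rangle$.

A {\it rule} assigns to every resolution real numbers $\mu(P_i|M)\ge0$ with
sum $1$. The probability $\mu(P|M)$ of an event is the corresponding real
sum. The rule is {\it admissible} for $\psi$ if $P_i\psi=0$ implies
$\mu(P_i|M)=0$. For example, the rule of \cite{P5},
\begin{equation}\label{pit}
\mu(P_i|M)=\frac{I(\langle\psi,P_i\psi\rangle)}
{\sum_jI(\langle\psi,P_j\psi\rangle)},
\end{equation}
is admissible and continuous. The dependence on the monitoring is measured by
\begin{equation}
\delta_k(\mu)=\sup\,|\mu(P|M)-\mu(P|M')|,\qquad 1\le k\le n-1,
\end{equation}
where $P$ runs over the common events of rank $k$ of two resolutions $M,M'$.
The rule is {\it resolution independent} if all $\delta_k$ vanish.

Let $H$ be $G$ or $G_1$. An {\it $H$-frame} is a frame
$\{he_1,\dots,he_n\}$ with $h\in H$. An {\it $H$-frame function} is a
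function on the lines of these frames whose sum, the {\it weight}, is the
same on all of them. A resolution independent rule restricts to a nonnegative
frame function of weight $1$, with $H=G_1$ if only perturbative resolutions
are allowed. Conversely, such a function defines a resolution independent
rule by summing over the lines inside $P$. The sum does not depend on the
choice of these lines, because the lines inside $1-P$ can be held fixed.

\subsection{Can a frame function be discontinuous?}

{\bf Proposition.} {\it Every bounded real $H$-frame function is invariant
under $G_m$ for some $m$.}

\vm

The ideas of averaging over rotations about an axis and of passing regularity
to orthogonal lines come from Gleason \cite{Gle}. The p-adic ingredient is
that small neighbourhoods of zero are groups, on which a bounded additive
real function must vanish.

Take first $n=3$. Call a line {\it regular} for a family of $H$-frame
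functions if it has a neighbourhood on which every member of the family is
constant.

\vm

\noindent a) {\it Regularity spreads.} Let the orthonormal vectors $x,y,z$
span an $H$-frame, in any order. Fix a small $b\ne0$. For sufficiently small
$\beta,\gamma$ put $a=-\bar\gamma/\bar b$. Then
\begin{equation}\label{chain}
z\ \perp\ y+ax\ \perp\ z+bx+\gamma y\ \perp\ y-\bar\gamma z\ \perp\
z+\beta x+\gamma y .
\end{equation}
By (F2), each of the four consecutive pairs lies in an $H$-frame whose third
line is close to $x$. Suppose that $x$ is regular, and take the parameters so
small that these third lines lie in its neighbourhood of constancy. Every $f$
in the family then has the same sum on the four pairs, so that
$f(z+\beta x+\gamma y)=f(z)$. Hence $z$ is regular.

Thus regularity passes from one member of an $H$-frame to the others. By
(\ref{chain}), $z$ also has a neighbourhood, independent of the family, whose
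lines are all joined to $z$ by chains of $H$-frames. If one line of that
neighbourhood is regular, so is $z$.

\vm

\noindent b) {\it Functions invariant under phases.} Let
$U=\{u\in1+\pi\OO:N(u)=1\}$. Let $\mathcal I$ be the family of all bounded
$H$-frame functions invariant under the diagonal group $U^3$. The claim is
that $e_1$ is regular for $\mathcal I$.

For $g\in H$ with columns $g_j$, put $B_{ij}(g)=N(g_{ij})=\tr(E_iQ_j)$, where
$E_i=e_ie_i^\dagger$ and $Q_j=g_jg_j^\dagger$. The matrix $B(g)$ lies in the
affine $F$-space of matrices with all row and column sums $1$. The four
entries with $i,j\le2$ are coordinates on this space. Under the variation
$\delta g=Xg$, with $X$ anti-Hermitian, one has
$\delta B_{ij}=\tr(X[Q_j,E_i])$.

The anti-Hermitian matrices span $M_3(K)$ over $K$. A relation
$\sum_{i,j\le2}c_{ij}\,\delta B_{ij}=0$ with $c_{ij}\in F$, valid for all
$X$, therefore implies $\sum c_{ij}[E_i,Q_j]=0$. The $(i,3)$ entry of this
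equation is
\begin{equation}
c_{i1}\,g_{i1}\bar g_{31}+c_{i2}\,g_{i2}\bar g_{32}=0,\qquad i=1,2 .
\end{equation}
So the differential of $B$ is surjective whenever both numbers
$J_i=g_{i1}\bar g_{31}\bar g_{i2}g_{32}$ lie outside $F$. This is the
nonvanishing of the Jarlskog invariant \cite{Jar}.

Such $g$ exist arbitrarily close to $1$. Choose an anti-Hermitian $Y$ with
$\eta=\bar Y_{31}\bar Y_{12}Y_{32}\notin F$, and put
$g=(1+\epsilon Y/2)(1-\epsilon Y/2)^{-1}$ for a small nonzero
$\epsilon\in F$. Then $J_1=\epsilon^3\eta+O(\epsilon^4)$ and
$J_2=-\epsilon^3\eta+O(\epsilon^4)$, and no entry of $g$ vanishes. Fix this
$g$.

Two unit vectors near $g_j$ whose coordinates have equal norms differ by an
element of $U^3$. For $f\in\mathcal I$ and $h$ near $g$ one can therefore
write $f(h_j)-f(g_j)=\phi_j(u_j)$, where $u_j$ is column $j$ of $B(h)-B(g)$
and $\phi_j(0)=0$. By (F4), $(u_1,u_2)$ takes all values in
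$\Lambda\times\Lambda$, where $\Lambda$ is an open subgroup of the vectors in
$F^3$ with coordinate sum zero. This subgroup does not depend on $f$. The
frame condition gives
\begin{equation}
\phi_1(u)+\phi_2(v)+\phi_3(-u-v)=0,\qquad u,v\in\Lambda .
\end{equation}
Setting $v=0$ and then $u=0$ gives $\phi_3(-u)=-\phi_1(u)$ and
$\phi_2=\phi_1$. So $\phi_1$ is additive on $\Lambda$. It is bounded, and
therefore zero. Hence $g_1$ is regular, and for small $\epsilon$ step a)
shows that $e_1$ is regular.

\vm

\noindent c) {\it Removal of the invariance.} Let $f$ be any bounded
$H$-frame function and let ${\sf m}$ be an invariant mean on $U$. For
$h\in H$ with $he_1=e_1$ define
\begin{equation}
f'(x)={\sf m}_u\,f(\diag(u,1,1)x),\qquad
f_h(x)={\sf m}_s\,f'(h\diag(1,1,s)x).
\end{equation}
Both are bounded $H$-frame functions. The matrix $h$ commutes with
$\diag(u,1,1)$, and scalars act trivially on lines, so $f_h\in\mathcal I$.
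The second average does nothing on the plane of $e_1,e_2$. Step b) thus gives
\begin{equation}
f'(e_1+a\,he_2)=f_h(e_1+ae_2)=f_h(e_1)=f'(e_1)
\end{equation}
for all small $a$, uniformly in $f$ and $h$.

Fix a small $a_0\ne0$. By (F1) and (F2), the vectors $a\,he_2$ cover a
neighbourhood of $a_0e_2$ in $e_1^\perp$. So $e_1+a_0e_2$ is regular for the
family of all $f'$. It shares an $H$-frame with $e_3$, so $e_3$ is regular
for this family too. But $f'=f$ on $e_1^\perp$, which $\diag(u,1,1)$ fixes
pointwise. Therefore
\begin{equation}\label{plane}
f(e_3+\gamma e_2)=f(e_3)
\end{equation}
for all small $\gamma$, uniformly in $f$.

\vm

\noindent d) {\it Arbitrary $n\ge3$.} Apply (\ref{plane}) to the functions
$x\mapsto f(hx)$, $h\in H$, restricted to any three coordinates in any order.
It follows that
\begin{equation}\label{right}
f(hRe_l)=f(he_l)\quad\mbox{for all $h\in H$ and all $l$,}
\end{equation}
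whenever $R$ is close to $1$ and acts on only two coordinates. The $R\in H$
satisfying (\ref{right}) form a group. The Lie algebras of the two-coordinate
subgroups span that of $G$. By (F4), applied to their product map, the group
contains some $G_m$. Since $G_m$ is normal in $G$, the Proposition follows.

\subsection{Perturbative S-matrices}

The higher digits can now be removed one at a time by Fourier analysis on
congruence quotients, a standard device for p-adic groups. A tilde denotes
reduction modulo $\pi$.

Let $f$ be an $H$-frame function invariant under $G_{m+1}$, with $m\ge1$. By
(F2), the map $1+\pi^mX\mapsto\tilde X$ identifies $G_m/G_{m+1}$ with the
additive group of anti-Hermitian matrices over $\FF_{q^2}$. These matrices
form an $\FF_q$-structure on $M_n(\FF_{q^2})$, so the trace pairing on them
is nondegenerate. The characters are therefore $X\mapsto\theta(\tr\xi X)$,
where $\xi$ is anti-Hermitian and $\theta$ is a fixed nontrivial character of
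$\FF_q$. Decompose $f=\sum_\xi f_\xi$ accordingly. Each $f_\xi$ is a complex
$H$-frame function, of weight zero if $\xi\ne0$, and $f_0$ is invariant under
$G_m$.

Suppose that $\xi\ne0$ and $f_\xi(x)\neq0$. If $X$ is block diagonal with
respect to $\tilde x\oplus\tilde x^\perp$, the corresponding element of $G_m$
fixes the line $x$ modulo $\pi^{m+1}$. By (F2), congruent lines lie in one
orbit of $G_{m+1}$. The character must therefore be trivial on all these $X$,
which means that the diagonal blocks of $\xi$ vanish:
\begin{equation}\label{support}
\xi=v\tilde x^\dagger-\tilde xv^\dagger,\qquad v\perp\tilde x,\quad v\ne0 .
\end{equation}
The image of $\xi$ is the plane spanned by $\tilde x$ and $v$. If also
$f_\xi(y)\ne0$, then $\tilde y$ lies in this same plane. Hence
\begin{equation}\label{partner}
y\perp x,\ \ f_\xi(y)\ne0\quad\Longrightarrow\quad
\tilde y\mbox{ is spanned by }v .
\end{equation}

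\vm

\noindent{\bf Theorem A.} {\it The bounded real $G_1$-frame functions are
exactly the functions
\begin{equation}\label{form}
f\Big(e_i+\pi\sum_{j\ne i}a_je_j\Big)=c_i+\sum_{j\ne i}w_{ij}(\tilde a_j),
\qquad a_j\in\OO,
\end{equation}
where $c_i\in\mathbb R$ and the $w_{ij}:\FF_{q^2}\to\mathbb R$ satisfy
$w_{ij}(0)=0$ and $w_{ji}(-\bar a)=-w_{ij}(a)$.

For $S=1+\pi A\in G_1$ and initial state $e_1$, the admissible resolution
independent rules on perturbative resolutions are exactly those with
\begin{equation}\label{rule}
{\rm Prob}(1\to j)=w_j(\tilde A_{j1}),\qquad j=2,\dots,n,
\end{equation}
where $w_j\ge0$, $w_j(0)=0$ and $\sum_j\max w_j\le1$. Unmonitored channels
are added as real numbers.}

\vm

To prove this, let $X_i$ be the set of lines congruent to $e_i$. If two lines
in $X_i$ and $X_j$, with coordinates $a$ and $a'$, are orthogonal, then
$a_i'\equiv-\bar a_j \bmod\pi$. The $w$-terms in (\ref{form}) thus cancel in
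pairs on a frame, so (\ref{form}) is a frame function.

Conversely, let $f$ be a bounded frame function. By the Proposition the
decomposition above applies. Consider a nonzero component $f_\xi$ with
$\xi\ne0$. By (\ref{support}) it is supported on at most two sets $X_i,X_j$.
It cannot be supported on only one, since its weight is zero. Every
orthogonal pair $x\in X_i$, $y\in X_j$ extends to a $G_1$-frame, so
\begin{equation}\label{pair}
f_\xi(x)+f_\xi(y)=0
\end{equation}
for all such pairs.

Let $\gamma\in\pi\OO$. The line $e_j-\bar\gamma e_i$ is orthogonal to
$e_i+\gamma e_j+z$ for all $z$ in the span of the remaining basis vectors. So
on $X_i$ the function $f_\xi$ depends only on $\gamma$. Next let
$\gamma'\equiv\gamma\bmod\pi^2$, and choose $l\ne i,j$. Then
\begin{equation}
e_i+\gamma e_j\ \perp\ e_j-\bar\gamma e_i+\pi e_l\ \perp\
e_i+\gamma'e_j+\pi^{-1}(\gamma-\gamma')e_l .
\end{equation}
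So $f_\xi$ depends only on $\gamma$ modulo $\pi^2$. The same holds on $X_j$,
and by (\ref{pair}) $f_\xi$ has the form (\ref{form}) with complex
coefficients.

Repeat the argument with $f_0$ and $m-1$, until a $G_1$-invariant function
remains. That function is constant on each $X_i$. Taking real parts proves
(\ref{form}).

Admissibility says that $f$ vanishes on lines orthogonal to $e_1$. This means
$c_j=0$ and $w_{jl}=0$ for $j,l\ne1$. The line $S^\dagger e_j$ has
$a_1\equiv\bar A_{j1}$, which gives (\ref{rule}) with
$w_j(a)=w_{j1}(\bar a)$. The residues $\tilde A_{j1}$ can be prescribed
freely by (F2). Nonnegativity of all probabilities, including the forward
one, is therefore equivalent to the stated conditions. This proves Theorem A.

\vm

Two consequences hold for every rule (\ref{rule}).\\
a) With $\pi=\sqrt p$, a channel whose squared amplitude is $O(p^2)$ has
$\tilde A_{j1}=0$ and hence probability zero. This is the order assigned to
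the $W$ and $Z^0$ decays in \cite{P5}.\\
b) Let $p$ be odd. Suppose that the total probability of channels $2$ and $3$
is invariant under $SU_2(\OO)$ rotations of their amplitudes, as one would ask
for two colours. Then $w_2(a)+w_3(b)=w(N(a)+N(b))$ for some function $w$,
whenever $N(a)+N(b)\ne0$. So $w(2t)=2w(t)$ on the finite set $\FF_q^\times$,
which forces $w=0$. Both channels are closed.

\subsection{General S-matrices}

{\bf Theorem B.} {\it Every bounded real $G$-frame function is constant,
unless $(q,n)$ is $(2,3)$, $(2,4)$ or $(3,3)$. In these cases the bounded
frame functions of weight zero form a space of dimension $44$, $15$ and $14$
respectively.

Outside the three exceptions the only resolution independent rule is
$\mu(P)={\rm rank}(P)/n$, which is admissible for no state. In each of the
three exceptions every state has an admissible resolution independent rule.}

\subsubsection{Reduction to the residue field}

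Call the reductions of lines and frames {\it residual}. The standard count of
nonisotropic points \cite{Tay} shows that in dimension $d$ there are
\begin{equation}
\ell_d=\frac{q^{d-1}(q^d-(-1)^d)}{q+1}
\end{equation}
residual lines. If $(q,n)\ne(2,3)$, then $\ell_{n-1}>n-1$. Some residual line
of $\tilde x^\perp$ then lies outside a given frame of $\tilde x^\perp$. By
transitivity (F3), every residual line of $\tilde x^\perp$ is avoided by some
frame of $\tilde x^\perp$.

Suppose now that $f_\xi(x)\ne0$ with $\xi\neq0$, and let $v$ be as in
(\ref{support}). Choose a residual frame through $\tilde x$ that avoids the
span of $v$; if $v$ is isotropic, any frame will do. Lift it to a frame
through $x$. By (\ref{partner}) the sum of $f_\xi$ on this frame is
$f_\xi(x)\neq0$, although the weight is zero. Hence $f=f_0$.

The Proposition and downward induction on $m$ now show that, for
$(q,n)\ne(2,3)$, every bounded $G$-frame function depends only on
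$\tilde x$.

\subsubsection{The three exceptions}

Let $V$ be the space of residual frame functions of weight zero, and suppose
that $V\ne0$. Fix a residual unit vector $e$. By transitivity and averaging
there is an $f\in V$ with $f(e)=1$ that is invariant under the stabilizer of
$e$. Put $\Phi=(1+(n-1)f)/n$. This function has weight $1$, and $\Phi(e)=1$.

On the other lines, (F3) applied to $e^\perp$ shows that $\Phi(x)=\phi(t)$,
where $t=N(\langle e,x\rangle)\in\FF_q$ and $x$ is a unit vector. A frame
through $e$ gives $\phi(0)=0$. The lists $(t_1,\dots,t_n)$ belonging to
frames are exactly those with sum $1$, since $e$ can have any unit vector as
its coordinate vector. The frame avoids $e$ exactly when at least two $t_i$
are nonzero. The frame condition is therefore
\begin{equation}\label{fin}
\sum_i\phi(t_i)=1\quad\mbox{if }\sum_it_i=1
\mbox{ and at least two $t_i$ are nonzero.}
\end{equation}

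Put $\kappa=1-\phi(1)$ and let $a,b\ne0$. Use (\ref{fin}) for the list
$(a,b,1-a-b)$, and also for $(a+b,1-a-b)$ when $a+b\ne0,1$, padding with
zeros. This gives
\begin{equation}
\phi(a)+\phi(b)-\phi(a+b)=
\begin{cases}\kappa,&a+b\in\{0,1\},\\ 0,&\mbox{otherwise.}\end{cases}
\end{equation}
For $b=0$ the left side vanishes. Summation over all $b\in\FF_q$ yields
$q\phi(1)=\kappa$, and $q\phi(a)=2\kappa$ for $a\ne0,1$. Hence
\begin{equation}\label{phi}
\phi(0)=0,\qquad\phi(1)=\frac1{q+1},\qquad
\phi(a)=\frac2{q+1}\quad(a\ne0,1).
\end{equation}
It remains to test (\ref{phi}) against (\ref{fin}).\\
a) If $q>2$, the list $(a,1-a)$ with $a\neq0,1$ gives $4/(q+1)=1$, so
$q=3$.\\
b) If $q=3$ and $n\ge4$, the list $(2,2,2,1)$ gives the sum $7/4$. For $n=3$
the only lists are, up to order, $(2,2,0)$ and $(1,1,2)$, and both give
$1$.\\
c) If $q=2$ and $n\ge5$, five ones give $5/3$. For $n=3,4$ every list in
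(\ref{fin}) has exactly three ones and gives $1$.

So $V\ne0$ precisely in the three cases of the theorem. In these cases
$\Phi$, with $e=\tilde\psi$, defines an admissible rule.

To find $d=\dim V$, let $\Pi(x,y)$ be the kernel of the orthogonal projection
onto $V$. By invariance $\Pi(e,e)=d/\ell_n$. By the uniqueness in
(\ref{phi}), $\Pi(e,x)=(d/\ell_n)f(x)$. Now $\Pi^2=\Pi$ gives
$d=\ell_n/\sum_xf(x)^2$. There are $\ell_{n-1}$ lines with $t=0$, and
$(q+1)\ell_{n-1}$ lines for each $t\ne0,1$. The remaining lines other than
$e$ have $t=1$. The results are given in the table.

\vl

\begin{center}
\begin{tabular}{||c|c|l|c||}\hline\hline
$(q,n)$&$\ell_n$&values of $f$ (multiplicity)&$d$\\ \hline
$(2,3)$&12&$1\ (1),\ -1/2\ (2),\ 0\ (9)$&8\\ \hline
$(2,4)$&40&$1\ (1),\ -1/3\ (12),\ 1/9\ (27)$&15\\ \hline
$(3,3)$&63&$1\ (1),\ -1/2\ (6),\ 1/4\ (24),\ -1/8\ (32)$&14\\ \hline\hline
\end{tabular}

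\vm

Table 1. Residual frame functions of weight zero.
\end{center}

\vm

For $(2,4)$ and $(3,3)$ these are all the bounded frame functions of weight
zero, by Section 2.4.1. For $(2,3)$ one has $\ell_2=2$, so the twelve
residual lines form four disjoint frames. The frames above each of them are a
translate of the $G_1$-frames. By Theorem A each of the four families
contributes $2$ parameters $c_i$ and $3\cdot3$ parameters $w_{ij}(a)$ at
weight zero. The total is $44$, and Theorem B is proved.

\section{Can the dependence on the monitoring be harmless?}

\subsection{Resolution dependence as a signal}

The following argument is the usual one \cite{Sve,Bar,LS}. Let $P$ be a
common event of $M$ and $M'$, and copy it into a two-level register. The
integral unitary matrix $P\otimes\sigma_x+(1-P)\otimes1$ produces the state
\begin{equation}
\Psi=P\psi\otimes|1\rangle+(1-P)\psi\otimes|0\rangle .
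\end{equation}
Bob takes the register away and reads it, while Alice measures $M$ or $M'$.

Say that a rule, given for all systems and states, {\it respects copying} if
the joint outcome $(P_i,b)$ has probability $\mu(P_i|M)$ when $b$ is the
value of $P$ on $P_i$, and probability zero otherwise. The joint experiment
has the same nonzero p-adic probabilities as the original one. So every rule
that ignores outcomes of p-adic probability zero and is computed from the
remaining p-adic probabilities respects copying. This includes (\ref{pit}).

For a rule that respects copying, Bob finds $1$ with probability $\mu(P|M)$
or $\mu(P|M')$, according to Alice's choice. Thus $\delta_k$ is the supremum
of the signals that Alice can send in this way with events of rank $k$.

\subsection{How small can the signal be?}

Theorem B leaves room for a rule whose resolution dependence is of order
$1/p$, which would be invisible for $p=2^{127}-1$. There is no such
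measurable admissible rule.

\vm

\noindent{\bf Theorem C.} {\it Let $p\ge5$. Every admissible Borel measurable
rule on the set of all resolutions satisfies
\begin{equation}\label{bound}
\delta_k(\mu)\ \ge\ 1-\frac1{k+1}-\frac1{n-k+1},\qquad 1\le k\le n-1 .
\end{equation}
Equality holds for all $k$ at once for the counting rule, which gives equal
probabilities to all outcomes with $P_i\psi\ne0$.}

\vm

The counting rule is the analogue of the finite field rule of \cite{CLMT}.
The bound is $1/6$ for $n=3$, and $1-4/(n+2)$ for $k=n/2$. The idea of the
proof is that the same random event can be made one of $n-k+1$ equivalent
alternatives, and also the complement of one of $k+1$ equivalent
alternatives.

\vm

\noindent a) {\it A random triple in $\FF_p$.} There is a random triple
$(u,v,w)$ in $\FF_p\setminus\{0,1\}$, with sum $1$, whose three entries have
a common law invariant under $t\mapsto1-t$.

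For $p=5$ take $(2,2,2)$ with probability $2/5$, and a random ordering of
$(3,4,4)$ otherwise. The values $2,3,4$ have masses $2/5,1/5,2/5$, as
required.

For $p\ge7$ start from all ordered triples in $\FF_p\setminus\{0,1\}$ with
sum $1$. Given $u$, the entry $v$ must avoid $0,1,1-u,-u$. Writing $[c]$ for
the indicator of $u=c$, there are $p-4+[-1]$ triples with first entry $u$.
Delete the three orderings of $(-\frac12,-\frac12,2)$ and the six orderings
of $(\frac12,-1,\frac32)$. The count becomes
\begin{equation}
p-4-[-1]-[2]-2[-\tfrac12]-2[\tfrac32]-2[\tfrac12],
\end{equation}
which is invariant under $u\mapsto1-u$. There remain $(p-2)(p-4)-8>0$
triples, forming a set closed under permutations. Choose one uniformly.

\vm

\noindent b) {\it Random lists of any length.} Regard $\FF_p$ as a subfield
of $\FF_q$. Lift $u$ and $v$ independently and uniformly to their residue
classes in $\OO_F$, and put $w=1-u-v$. Then $w$ is uniform in its class too.
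All three have the same law $\nu$ on
\begin{equation}
D=\{t\in\OO_F:\ t\mbox{ and }1-t\mbox{ are units}\},
\end{equation}
and $\nu$ is invariant under $t\mapsto1-t$. In particular $u$, $v$ and
$u+v=1-w$ all have law $\nu$.

Start with the list $(t,1-t)$, where $t$ has law $\nu$. Repeatedly split the
last entry in two, using the conditional law of $(u,v)$ given $u+v$. For
every $r\ge2$ this produces a random list $(t_1,\dots,t_r)$ with sum $1$, in
which each entry has the same law $\nu$, independently of $r$. With ordinary
probabilities this would be impossible, as the mean of $\nu$ would have to be
$1/r$.

\vm

\noindent c) {\it Random events.} Let $2\le r\le n$ and take such a list.
Choose $c_i$ with $N(c_i)=t_i$, and $g\in G$ with
$g(c_1,\dots,c_r,0,\dots,0)^T=\psi$. These choices exist by (F1) and (F2).
They can be made locally continuous, hence Borel, in the list.

Let $h$ be an independent Haar distributed element of the compact stabilizer
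$G_\psi$ of $\psi$. Let $M_r$ be the frame $x_i=hge_i$. Choose $J$ uniformly
and independently in $\{1,\dots,r\}$, and let $Q_r$ be the projection onto
the span of $x_J,x_{r+1},\dots,x_n$. The lines $x_{r+1},\dots,x_n$ are
orthogonal to $\psi$, so by admissibility the first $r$ lines carry all the
probability. Averaging over $J$ gives
\begin{equation}\label{mean}
\mathbb E\,\mu(Q_r|M_r)=\frac1r .
\end{equation}
Moreover $Q_r$ has rank $n-r+1$, its law is invariant under $G_\psi$, and
$\langle\psi,Q_r\psi\rangle=t_J$ has law $\nu$.

\vm

\noindent d) {\it Comparison.} For $t\in D$ the group $G_\psi$ is transitive
on the projections $P$ of rank $k$ with $\langle\psi,P\psi\rangle=t$. To see
this, fix units $c,c'$ with norms $t$ and $1-t$. Complete $P\psi/c$ and
$(1-P)\psi/c'$ to orthonormal bases of $P\OO^n$ and $(1-P)\OO^n$. The unitary
map matching these bases for two projections fixes $\psi$.

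A $G_\psi$-invariant law on such projections is therefore determined by the
law of $t$. By the symmetry of $\nu$, the rank $k$ projections $Q_{n-k+1}$
and $1-Q_{k+1}$ have the same law. Draw $P$ from this law. Then draw
$M=M_{n-k+1}$ conditionally on $Q_{n-k+1}=P$, and $M'=M_{k+1}$ conditionally
on $1-Q_{k+1}=P$. Almost surely $P$ is an event of both, and (\ref{mean})
gives
\begin{equation}
\mathbb E\,\big[\mu(P|M')-\mu(P|M)\big]=1-\frac1{k+1}-\frac1{n-k+1}.
\end{equation}
Some triple $(P,M,M')$ reaches at least this value, which proves
(\ref{bound}).

\vm

\noindent e) {\it Sharpness.} The counting rule is Borel and admissible. If
$P\psi=0$ or $P\psi=\psi$, it gives $P$ the probability $0$ or $1$,
respectively, in every resolution. Otherwise $\mu(P|M)=a/(a+b)$ with
$1\le a\le k$ and $1\le b\le n-k$. This number lies between $1/(n-k+1)$ and
$1-1/(k+1)$, and Theorem C follows.

\subsection{The $Z^0$ loophole}

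Theorem C uses general resolutions. The following statements stay inside the
perturbative setting of \cite{P5}.

\vm

\noindent a) {\it The cancellation can be exact and exactly unitary.} Let
$y_1,\dots,y_r\in[1/p,1-1/p]$ be the desired real weights of the exotic
channels. Suppose that their sum is an integer $L$; this is the condition
that the tuning in \cite{P5} achieves approximately, with $L=45$. Round each
$py_j$ up or down to an integer $d_j$ so that $\sum_jd_j=pL$, and put
\begin{equation}
t_j=p^2d_j\quad(j<r),\qquad t_r=p^2(d_r-pL).
\end{equation}
Since $1\le d_j\le p-1$ and $0\le I(-L)\le p$, one has
\begin{equation}
\sum_jt_j=0,\qquad |\,pI(t_j)-y_j|\le\frac2p .
\end{equation}
By (F1), $t_j=N(c_j)$ with $c_j\in p\OO$. Add any amplitudes in $\pi\OO$ for
the ordinary channels. By (F1) there is a forward amplitude $c_0\equiv1$ that
makes the whole column a unit vector, and by (F2) this column extends to some
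$S\in G_1$. Under (\ref{pit}) the unmonitored exotic probability is exactly
zero, while the monitored weights $pI(t_j)$ are the prescribed ones up to
$2/p$. This is a statement about unitarity only: $S$ is not derived from a
Lagrangian.

\vm

\noindent b) {\it The cancellation is a signal.} No extra register is needed,
since the antifermion already records the channel of the fermion. The final
state is
\begin{equation}
c_0\,|0\rangle\otimes|0\rangle+\sum_jc_j\,|j\rangle\otimes|\bar j\rangle ,
\end{equation}
where $|0\rangle$ means that no particle arrives and the sum includes the
ordinary channels. Let their total p-adic probability be $t_{\rm ord}\ne0$.

Alice receives the fermion and Bob the antifermion. Both sort their results
into three classes: nothing, ordinary, exotic. Alice may in addition resolve
the exotic class into its channels. Applying (\ref{pit}) to the joint
outcomes gives
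\begin{equation}
\frac{{\rm Prob}(\mbox{Bob sees exotic})}
{{\rm Prob}(\mbox{Bob sees ordinary})}=
\begin{cases}
0&\mbox{if she does not,}\\[1mm]
\sum_{j=1}^rI(t_j)/I(t_{\rm ord})&\mbox{if she does.}
\end{cases}
\end{equation}
With the numbers of \cite{P5}, her choice changes the exotic weight in his
detector from $0.00002$ to about $45$, whatever their separation.

\vm

\noindent c) {\it Another identification map does not remove the effect.}
Consider any rule on perturbative resolutions under which outcomes of one
resolution with equal p-adic probabilities get equal real probabilities. Let
$\psi=e_1$. Let $x_1\equiv e_1,x_2,\dots,x_n$ be the columns of an element of
$G_1$, and suppose that the decay channel $x_2$ has amplitude
$c=\langle x_2,\psi\rangle\in\pi\OO$ and real probability $\beta$.

Choose $c'\equiv1$ with $N(c')=1-(n-1)N(c)$. The vectors
\begin{equation}
c'x_1+c(x_3+\dots+x_n)\qquad\mbox{and}\qquad\psi-cx_2
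\end{equation}
lie in $x_2^\perp$, are congruent to $x_1$, and have the same scalar square
$1-N(c)$. By (F1) and (F2), some $g\in G_1$ fixing $x_2$ maps the first to
the second. In the frame $\{gx_i\}$ all $n-1$ decay channels have amplitude
$c$, so the probability of $x_2$ is at most $1/(n-1)$. Hence
\begin{equation}
\delta_1\ \ge\ \beta-\frac1{n-1}
\end{equation}
already among perturbative resolutions. If $n\gg1/\beta$ and the rule
respects copying, nearly the whole decay probability can be switched off from
a distance.

\vm

To sum up, for general S-matrices a nontrivial resolution independent rule
exists only in three small systems with $p=2$ or $p=3$. For $p\ge5$ the least
resolution dependence of a measurable admissible rule is given exactly by
(\ref{bound}). It does not decrease with $p$, and its maximum over $k$ tends
to $1$ with the number of channels. For perturbative S-matrices the
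admissible resolution independent rules are exactly (\ref{rule}), and none of
them hides an open channel. Ramified extensions $K/F$ have not been treated,
and the sharp bound remains open for $p=2,3$ and for nonmeasurable rules.

\begin{thebibliography}{99}

\bibitem{P5} M. Pitk\"anen, {\it p-Adic description of Higgs mechanism V: New
Physics}, hep-th/9410062.

\bibitem{Khr} A. Khrennikov, {\it Generalized probabilities taking values in
non-Archimedean fields and topological groups}, math/0512427.

\bibitem{Gog} S. Gogioso, {\it Fantastic quantum theories and where to find
them}, arXiv:1703.10576.

\bibitem{AMP} P. Aniello, S. Mancini and V. Parisi, {\it Trace class
operators and states in p-adic quantum mechanics}, arXiv:2210.01566.

\bibitem{Pqft} M. Pitk\"anen, {\it About the construction of p-adic QFT limit
of TGD}, hep-ph/9510361, Section 3.4.

\bibitem{Gle} A. M. Gleason, {\it Measures on the closed subspaces of a
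Hilbert space}, J. Math. Mech. 6 (1957) 885.

\bibitem{Mat} M. Matvejchuk, {\it Semiconstant measures on hyperbolic
logics}, Proc. Amer. Math. Soc. 125 (1997) 245.

\bibitem{Sve} G. Svetlichny, {\it Quantum formalism with state-collapse and
superluminal communication}, Found. Phys. 28 (1998) 131.

\bibitem{Bar} H. Barnum, {\it No-signalling-based version of Zurek's
derivation of quantum probabilities}, quant-ph/0312150.

\bibitem{LS} F. Logiurato and A. Smerzi, {\it Born rule and noncontextual
probability}, arXiv:1202.2728.

\bibitem{SW} B. Schumacher and M. D. Westmoreland, {\it Non-contextuality and
free will in modal quantum theory}, arXiv:1010.5452; {\it Almost quantum
theory}, arXiv:1204.0701.

\bibitem{CLMT} L. N. Chang, Z. Lewis, D. Minic and T. Takeuchi, {\it Galois
field quantum mechanics}, arXiv:1205.4800.

\bibitem{HOST} A. J. Hanson, G. Ortiz, A. Sabry and Y.-T. Tai, {\it Discrete
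quantum theories}, J. Phys. A 47 (2014) 115305.

\bibitem{GT} J. Gardiner, {\it Notes on quantum mechanics over a finite
field}, REU report, Indiana University; Y.-T. Tai, {\it Discrete quantum
theories and computing}, thesis, Indiana University.

\bibitem{Ser} J.-P. Serre, {\it Local Fields}, Springer (1979).

\bibitem{Jac} R. Jacobowitz, {\it Hermitian forms over local fields}, Amer.
J. Math. 84 (1962) 441.

\bibitem{Tay} D. E. Taylor, {\it The Geometry of the Classical Groups},
Heldermann (1992).

\bibitem{SerL} J.-P. Serre, {\it Lie Algebras and Lie Groups}, Lecture Notes
in Math. 1500, Springer (1992), Part II, Ch.~III.

\bibitem{Gre} F. P. Greenleaf, {\it Invariant Means on Topological Groups},
Van Nostrand (1969).

\bibitem{Jar} C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.

\end{thebibliography}

\end{document}
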